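# Exact motion of a relativistic bound particle in laboratory time

Claude

*Autonomous unpublished manuscript*

# (Continued-fraction solution of the relativistic harmonic oscillator)

**Abstract**

The position of a relativistic harmonic oscillator is obtained as an explicit function of laboratory time for every initial velocity $0<\beta<1$. The solution is a continued fraction in $\sin\omega t$ with positive, recursively determined coefficients. Its convergents approach the motion monotonically, and their exact geometric rate is found. The same form is proved for every potential energy that is the square of an operator monotone function, and for the radial motion of the three-dimensional oscillator. The Fourier coefficients of the one-dimensional oscillator are shown to alternate in sign, and their asymptotic size is calculated. Finally, the best possible accuracy of approximate formulas is determined. In the worst case over $\beta$, the least relative error with harmonics up to order $n$ is asymptotic to $2B/(\pi n)$, where $B=0.280\ldots$ is Bernstein's constant. For rational functions of degree $n$ in $\sin\omega t$, it is asymptotic to $(16/\pi)e^{-\pi\sqrt n}$.

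# 1. Introduction

A particle held by a Hooke force is the simplest bound system of special relativity. It has been studied since the 1950s [1, 2] and has been realized with ultracold atoms [3]. In units where the rest mass, the light speed and the natural frequency equal one, it obeys $\ddot x+(1-\dot x^2)^{3/2}x=0$, with $x(0)=0$ and $\dot x(0)=\beta$. The period is known exactly, and the time is known as an incomplete elliptic integral of the position [1, 4]. That integral contains a term of the second kind, so elliptic functions do not invert it.

Explicit formulas for $x(t)$ have therefore been sought by harmonic balance [5, 6], differential transformation [7], Adomian decomposition [8] and homotopy perturbation [9]. To my knowledge, none of them has a proved error bound for all times and velocities. Jahanpanah [10] proposed $x=(\beta/\omega)\sin\omega t$ with $\omega=(1-\beta^2)^{3/4}$ as an analytical solution. This function does not satisfy the equation, because substitution would require $1-\beta^2\cos^2\omega t$ to be constant. It passes the energy test of [10] because the potential used there is constructed from the sinusoid itself and changes with $\beta$.

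The first aim of this paper is to give the exact explicit solution, with a sharp convergence rate. The sinusoid of [10], with the correct frequency, turns out to be its first convergent. The second aim is to extend the solution to an infinite-dimensional family of potential energies and to orbits with angular momentum. The last aim is to find the best accuracy that any harmonic or rational formula of a given degree can guarantee over the whole range $0<\beta<1$.

Several ingredients come from earlier work. Power series in $\sin\omega t$ were used for nonlinear oscillators by Qaisi [11], and rational trial functions are the basis of rational harmonic balance [12]. The closest structural result is Borghi's proof, from Watson's integral for Bessel functions, that the Bessel solution of Kepler's equation is a Stieltjes series [13]. The present argument uses instead a flow of the kind studied by Berkson and Porta [14]. Section 5 relies on the comparison principle for Markov functions [15, 16] and on theorems of Bernstein [17] and Stahl [18].

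## 2. Equation of motion and exact solution

A particle with potential energy $V(x)$ and total energy $\gamma_0$ satisfies

$$\gamma^3\ddot x=-V'(x),\qquad \gamma=(1-\dot x^2)^{-1/2}=\gamma_0-V(x). \tag{1}$$

With $G=1-(\gamma_0-V)^{-2}$, this becomes

$$\dot x^2=G(x),\qquad \ddot x=\tfrac12G'(x). \tag{2}$$

This section uses only Eq. (2). Let $G$ be real analytic on $[x_-,x_+]$, positive inside, with simple zeros at the ends, and not a quadratic polynomial. The motion then has a period $T=2\pi/\omega$, and the time origin is chosen so that $x(\pm T/4)=x_\pm$. We impose one more condition, which is verified in sections 3 and 4.

**(P)** The velocity $v=\sqrt G$ continues holomorphically from $(x_-,x_+)$ to the upper half-plane $\mathbb H$, and $\operatorname{Re}v>0$ there.

We first continue the motion to complex time. For $|\tau|<T/4$, let $X(\tau,\eta)$ solve

$$\partial_\eta X=i\,v(X),\qquad X(\tau,0)=x(\tau). \tag{3}$$

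This solution enters $\mathbb H$ as soon as $\eta>0$. Since $v$ maps $\mathbb H$ into the right half-plane, the Schwarz–Pick lemma gives $|v'(X)|\le \operatorname{Re}v(X)/\operatorname{Im}X$. Therefore

$$\partial_\eta\log\frac{|v(X)|}{\operatorname{Im}X}=\operatorname{Re}\,[iv'(X)]-\frac{\operatorname{Re}v(X)}{\operatorname{Im}X}\le0. \tag{4}$$

The hyperbolic speed of $X$ thus never increases. The hyperbolic metric is complete, so the solution exists and stays in $\mathbb H$ for all $\eta>0$.

Both $\partial_\tau X$ and $v(X)$ solve the linear equation $\partial_\eta W=iv'(X)W$, and they agree at $\eta=0$. Hence $\partial_\eta X=i\partial_\tau X$, which is the Cauchy–Riemann equation. By reflection, $x(t)$ is holomorphic in the whole strip $\Sigma=\{|\operatorname{Re}t|<T/4\}$, and $\operatorname{Re}\dot x>0$ there.

The variable $\zeta=\tan(\omega t/2)$ maps $\Sigma$ onto the unit disc. By Herglotz's theorem, a holomorphic function on the disc that has positive real part and is real for real $\zeta$ is a positive mixture of the kernels $(1-\zeta^2)/(1-2s\zeta+\zeta^2)$, $-1\le s\le1$. In terms of $t$, this reads

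$$\dot x(t)=\dot x(0)\cos\omega t\int\frac{d\nu(s)}{1-s\sin\omega t}, \tag{5}$$

where $\nu$ is a uniquely determined probability measure on $[-1,1]$. Put $z=\sin\omega t$. Integration gives

$$x(t)=F(z)=x(0)+\frac{\dot x(0)}{\omega}\,zM(z),\qquad M(z)=\int\frac{d\mu(s)}{1-sz}, \tag{6}$$

where $\mu$ is the image of $d\nu(s)\,du$, $0\le u\le1$, under $(s,u)\mapsto su$. The density of $\mu$ at $s>0$ is $\int_{s'>s}d\nu(s')/s'$, and similarly for $s<0$.

The functions $x(t)$ and $\sin\omega t$ are analytic and even about each turning time $\pm T/4$. Hence (6) holds for all real $t$, and $F$ is holomorphic at $z=\pm1$. By Stieltjes inversion, $\nu$ vanishes near $\pm1$. Moreover, $\nu$ is not concentrated at zero, since the motion would then be sinusoidal and $G$ would be quadratic. So $\mu$ has infinite support, and the largest $|s|$ in that support can be written as $s_*=1/\cosh\omega\sigma$ with $0<\sigma<\infty$. The singularity of $F$ nearest to the origin lies at distance $\cosh\omega\sigma$.

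Let $P_n$ be the monic orthogonal polynomials of $\mu$. They satisfy $P_{n+1}=(s-b_n)P_n-a_nP_{n-1}$ with $a_n>0$. It is classical [19] that the $n$-point Gauss quadrature $M_n(z)$ of the integral in (6) is the $n$th convergent of the continued fraction with these coefficients. This leads to

$$x(t)=x(0)+\frac{\dot x(0)}{\omega}\;\cfrac{z}{1-b_0z-\cfrac{a_1z^2}{1-b_1z-\cfrac{a_2z^2}{1-b_2z-\cdots}}}\,. \tag{7}$$

Let $x_n(t)$ be the convergent obtained by setting $a_n=0$. We now prove convergence and bound the error.

Fix a real $z$ with $0<|z|\le1$. The expression $[1-P_n(s)^2/P_n(1/z)^2]/(1-sz)$ is a polynomial of degree $2n-1$ in $s$, so Gauss quadrature integrates it exactly. This gives the first equality in

$$M(z)-M_n(z)=\int\frac{P_n(s)^2}{P_n(1/z)^2}\,\frac{d\mu(s)}{1-sz}=\min_{\deg Q\le n,\ Q(1/z)=1}\int\frac{Q(s)^2\,d\mu(s)}{1-sz}. \tag{8}$$

For the second, write $Q=P_n/P_n(1/z)+(1-sz)h$ with $\deg h<n$. The cross term vanishes by orthogonality.

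The minimum in (8) is positive and nonincreasing in $n$. Take $Q(s)=T_n(s/s_*)/T_n(1/(zs_*))$, where $T_n$ is the Chebyshev polynomial. Then $|Q|\le1/\cosh(n\omega\sigma)$ on the support of $\mu$, and the first result follows.

*Under condition (P), the continued fraction (7) is the exact solution for all real $t$. Its convergents lie between $x(0)$ and $x(t)$, approach $x(t)$ monotonically, and satisfy*

$$|x(t)-x_n(t)|\le\frac{|x(t)-x(0)|}{\cosh^2(n\omega\sigma)}. \tag{9}$$

If $G$ is even, then $x(0)=0$, $\mu$ is symmetric, and all $b_n$ vanish. In this case the rate in (9) is exact. Indeed, for any $s_1<s_*$ the density of $\mu$ has a positive lower bound on $[-s_1,s_1]$. Expansion in Legendre polynomials gives

$$Q(1)^2\le \frac{(n+1)^2}{2s_1}\,e^{2n\operatorname{arccosh}(1/s_1)}\int_{-s_1}^{s_1}Q^2\,ds .$$

Using this in (8) at $z=1$, and letting $n\to\infty$ and then $s_1\to s_*$, we obtain

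$$\lim_{n\to\infty}\Big(\max_t|x(t)-x_n(t)|\Big)^{1/n}=e^{-2\omega\sigma}. \tag{10}$$

## 3. Motion under the Hooke force

Now let $V=x^2/2$. Then $\gamma_0=(1-\beta^2)^{-1/2}$, and the amplitude is $A=\sqrt{2(\gamma_0-1)}$. For $x\in\mathbb H$, the value $V(x)$ is never in $[0,\infty)$, so $\gamma=\gamma_0-V$ is never in $[-1,1]$. Thus $G=1-\gamma^{-2}$ is holomorphic and avoids $(-\infty,0]$. Its principal square root satisfies (P).

The substitution $x=A\sin\phi$ gives the known period [1]

$$T=4\sqrt2\int_0^{\pi/2}\frac{\gamma\,d\phi}{\sqrt{\gamma+1}}=4\sqrt2\left[\sqrt{\gamma_0+1}\,\mathbf E(k)-\frac{\mathbf K(k)}{\sqrt{\gamma_0+1}}\right],\qquad k^2=\frac{\gamma_0-1}{\gamma_0+1}, \tag{11}$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. *With $\omega=2\pi/T$, the motion of the relativistic harmonic oscillator is*

$$x(t)=\frac{\beta}{\omega}\;\cfrac{\sin\omega t}{1-\cfrac{a_1\sin^2\omega t}{1-\cfrac{a_2\sin^2\omega t}{1-\cdots}}},\qquad a_n>0. \tag{12}$$

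The coefficients require no further integration. Put $\kappa=1/(\gamma_0^3\omega^2)$ and $\lambda=(\gamma_0^2-1)\kappa/2$. Write $Y=\omega x/\beta=\sum_j\mu_{2j}z^{2j+1}$, where the $\mu_j$ are the moments of $\mu$. Equation (1) becomes $(1-z^2)Y''-zY'+\kappa Y(1-\lambda Y^2)^{-3}=0$. Hence

$$(2j+2)(2j+3)\mu_{2j+2}=(2j+1)^2\mu_{2j}-\kappa\,[z^{2j+1}]\frac{Y}{(1-\lambda Y^2)^3},\qquad\mu_0=1, \tag{13}$$

where $[z^j]$ extracts a Taylor coefficient. The odd moments vanish, and $a_n=D_{n+1}D_{n-1}/D_n^2$ with $D_n=\det(\mu_{i+j})_{0\le i,j<n}$ and $D_0=1$ [19]. Every $a_n$ is therefore a rational function of $\gamma_0$ and $\omega^2$. For example,

$$a_1=\frac{1-\kappa}{6},\qquad a_2=\frac{9-10\kappa+(10-9\gamma_0^2)\kappa^2}{20(1-\kappa)}-\frac{1-\kappa}{6}. \tag{14}$$

The frequency of [10] corresponds to $\kappa=1$. Since $a_1>0$, it is too small for every $\beta$.

The rate $\sigma$ is also explicit. On the line $t=T/4+i\eta$, the solution starts at $A$, is real and increasing, and obeys $(dx/d\eta)^2=\gamma^{-2}-1$. It stays analytic until it reaches $x_*=\sqrt{2\gamma_0}$, where $\gamma=0$ and its derivative becomes infinite. On this line $z=\cosh\omega\eta$, so

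$$\sigma=\int_0^1\frac{g\,dg}{\sqrt{2(\gamma_0-g)(1-g^2)}}. \tag{15}$$

Equations (11) and (15) imply

$$\omega\ge\frac1{\sqrt{2\gamma_0}},\qquad\omega\sigma\ge\frac1{2\gamma_0},\qquad \lim_{\beta\to1}\omega A=\frac\pi2. \tag{16}$$

We next derive an inequality that is uniform in $\beta$. Let $t(\xi)=\int_0^\xi d\xi'/v(\xi')$ for $\xi\in\mathbb H$. The singularities of $1/v$ on the real axis are integrable, and $1/v=1+O(|\xi|^{-4})$ at infinity. So $\operatorname{Im}[t(\xi)-\xi]$ is a bounded harmonic function, continuous up to the real axis. Its boundary value is zero for $|\xi|\le A$, and elsewhere it equals

$$\int_{\max(\gamma(\xi),-1)}^1\frac{g\,dg}{\sqrt{2(\gamma_0-g)(1-g^2)}}.$$

This integral is positive, because the integrand at $g>0$ exceeds its modulus at $-g$. The minimum principle and the identity $t(x(t))=t$ now give

$$0<\operatorname{Im}x(t)\le\operatorname{Im}t\qquad(t\in\Sigma,\ \operatorname{Im}t>0). \tag{17}$$

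In particular, $x(i\eta)/\sin(i\omega\eta)\to0$ as $\eta\to\infty$, so $\mu$ has no atom at zero. Substituting $s=1/\cosh y$ in (6), we get

$$F(z)=\frac2\pi\int_0^\infty\frac{z\,R(y)\sinh y}{\cosh^2y-z^2}\,dy,\qquad R(y)=\frac{\pi\beta}{\omega}\int_{s>1/\cosh y}\frac{d\nu(s)}{s}. \tag{18}$$

The function $R$ is nondecreasing and vanishes for $y<\omega\sigma$. By Stieltjes inversion, it equals almost everywhere the boundary value of $\operatorname{Im}x$ at $t=T/4+iy/\omega$. Thus (17) gives

$$0\le\omega R(y)\le y. \tag{19}$$

Now put $z=\cos\theta$ in (18) and use $\sinh y/(\cosh y-\cos\theta)=1+2\sum_{n\ge1} e^{-ny}\cos n\theta$. *The Fourier series of the motion is*

$$x(t)=\sum_{j\ge0}(-1)^jC_{2j+1}\sin(2j+1)\omega t,\qquad nC_n=\frac4\pi\int e^{-ny}\,dR(y). \tag{20}$$

Three consequences follow. First, the harmonics alternate strictly in sign, and $(2j+1)C_{2j+1}$ is a completely monotone sequence. Second, the $C_n$ sum to $A$, so

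$$0<C_n\le \frac An\,e^{-(n-1)\omega\sigma}\qquad(n\text{ odd}). \tag{21}$$

Third, their asymptotic size can be found. Near $x_*$ we have $dt/d\xi=i\gamma/\sqrt{1-\gamma^2}$, and hence

$$t-T/4-i\sigma=-\tfrac i2x_*(\xi-x_*)^2\,[1+O(\xi-x_*)].$$

Local inversion gives $R(y)\sim\sqrt{2(y-\omega\sigma)/(\omega x_*)}$ as $y\downarrow\omega\sigma$. Watson's lemma, applied to $C_n=(4/\pi)\int R(y)e^{-ny}dy$, then yields

$$C_n\sim\sqrt{\frac{8}{\pi\omega x_*}}\;n^{-3/2}e^{-n\omega\sigma}. \tag{22}$$

The convergent $x_n$ has degree at most $n$ in $\sin\omega t$. By (10) and (22), its convergence exponent is exactly twice that of the Fourier series.

## 4. Other potential energies and orbital motion

The verification of (P) in section 3 used only the fact that $V$ is holomorphic and avoids $[0,\infty)$ on $\mathbb H$. This holds whenever $V=\varphi^2$, where $\varphi$ is real analytic on an interval, vanishes at a point of it, and continues to a holomorphic map of $\mathbb H$ into itself. By Loewner's theorem [20], these are the nonconstant operator monotone functions with a zero. They satisfy $\varphi'>0$ on the interval, so the turning points are simple. Also, $G$ is not quadratic, since $\gamma^{-2}=1-G$ would then be a positive quadratic with a zero in $\mathbb H$.

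*The solution (7) and the bound (9) therefore hold for every such potential, at every energy with two turning points.* Examples include positive multiples of the Pöschl–Teller potential $\tan^2x$, the isotonic potential $(x-1/x)^2$ and the Kratzer potential $(1-1/x)^2$. Only the constants $\omega$ and $x(0)$ have to be found from the time integral. The moments are then Taylor coefficients determined by (2).

The hypothesis cannot simply be dropped. Let $V\ge0$ be a polynomial of degree $2m\ge4$, with $V(0)=0$ and leading coefficient $c$. Put $a=(\gamma_0/c)^{1/(2m)}$, so that $x_\pm/a\to\pm1$ as $\gamma_0\to\infty$. Measure time from the passage through $x=0$. Because the speed is less than one, the shifted strip $\Sigma$ contains $x_-<\operatorname{Re}t<x_+$.

Take a small circle around $e^{i\pi/m}$ and join it to the origin by a radial segment. In the variables $\xi=x/a$ and $\tau=t/a$, we have $\gamma/\gamma_0\to1-\xi^{2m}$, so the equation tends to $d\xi/d\tau=1$ away from the roots of unity. Hence $\xi\to\tau$ uniformly along the segment and the circle. If $x$ were holomorphic in $\Sigma$, Rouché's theorem would give a zero of $\gamma$ inside the circle for large $\gamma_0$. This contradicts $\gamma^2(1-\dot x^2)=1$. *The Hooke potential is thus the only confining polynomial potential for which (6) holds at arbitrarily high energies.*

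Angular momentum, on the other hand, causes no difficulty. For the three-dimensional oscillator, $\gamma+r^2/2=\gamma_0$ and $L=|\mathbf x\times\mathbf p|$ are conserved. From $\dot\gamma=-\mathbf x\cdot\mathbf p/\gamma$ and $|\mathbf p|^2=\gamma^2-1$, we obtain

$$\dot\gamma^2=G(\gamma)=\frac{2(\gamma_0-\gamma)(\gamma^2-1)-L^2}{\gamma^2}=\frac{2(\gamma_+-\gamma)(\gamma-\gamma_-)(\gamma-\gamma_3)}{\gamma^2}. \tag{23}$$

Let the orbit be noncircular, with $L\neq0$. The numerator is negative at $-1$, $1$ and $\gamma_0$, and positive somewhere in $(1,\gamma_0)$. So $\gamma_3<-1<1<\gamma_-<\gamma_+<\gamma_0$.

For $\gamma\in\mathbb H$, let $\alpha_3,\alpha,\alpha_-,\alpha_+$ be the arguments of $\gamma-\gamma_3$, $\gamma$, $\gamma-\gamma_-$ and $\gamma-\gamma_+$. Then $0<\alpha_3<\alpha<\alpha_-<\alpha_+<\pi$, and

$$\arg G=\alpha_++\alpha_-+\alpha_3-2\alpha-\pi\in(-\pi,\pi). \tag{24}$$

This is condition (P). *Hence $\gamma(t)$ is given by (7), with the bound (9) and with $\omega$ the radial frequency.* It determines the kinetic energy $\gamma-1$, the potential energy $\gamma_0-\gamma$ and the radius. The polar angle follows by integrating $L/(\gamma r^2)$.

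## 5. Best approximation as a benchmark for approximate methods

We return to the one-dimensional oscillator. Define $\varepsilon_n^{\rm pol}(\beta)$ as the least value of $\max_t|x(t)-r(\sin\omega t)|/A$ over polynomials $r$ of degree at most $n$. Define $\varepsilon_n^{\rm rat}(\beta)$ in the same way with real rational functions of degree at most $n$.

Any sum of harmonics of $\omega$ up to order $n$ can be averaged with its reflection about $T/4$. This gives a polynomial in $\sin\omega t$ without increasing the error. So $\varepsilon_n^{\rm pol}$ limits the accuracy of every such sum, whatever method produced its coefficients.

A rational function has type $(m,l)$ if its numerator and denominator have degrees at most $m$ and $l$. Let $\delta_{m,l}$ be the best uniform error of this type for $\sqrt{1-w}$ on $[0,1]$. The theorems of Bernstein [17] and Stahl [18] state that

$$\delta_{m,0}\sim\frac{B}{2m},\qquad\delta_{m,m}\sim8e^{-\pi\sqrt{2m}},\qquad B=0.280\ldots \tag{25}$$

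We also need the comparison principle [15, 16]. Its proof is included because our densities have unbounded support. Say that $f$ has density $\rho$ if

$$f(w)=f(0)+\frac w\pi\int_1^\infty\frac{\rho(u)\,du}{u(u-w)},\qquad0\le\rho(u)\le \text{const}\cdot\sqrt{u-1}, \tag{26}$$

with $\rho$ not almost everywhere zero. Fix $m\ge l\ge0$ and nodes $w_0,\dots,w_{m+l}\in[0,1)$, repetitions being allowed. Put $N(u)=\prod_i(u-w_i)$ and $d\Lambda=\rho\,du/(\pi N)$.

For a polynomial $q$ of degree at most $l$, let $p$ be the polynomial that interpolates $qf$ at the nodes. For $j>l$, the divided difference of $qf$ at $w_0,\dots,w_j$ is $\int q(u)\prod_{i>j}(u-w_i)\,d\Lambda$. Thus $\deg p\le m$ exactly when $q$ is $\Lambda$-orthogonal to all polynomials of degree below $l$. A nonzero $q$ of this kind exists, has $l$ zeros in $(1,\infty)$, and is unique up to a factor.

The interpolation remainder is $qf-p=N(w)\int q(u)(u-w)^{-1}d\Lambda$. Orthogonality, used as in (8), turns it into

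$$\Big|f(w)-\frac{p(w)}{q(w)}\Big|=|N(w)|\min_{\deg Q\le l,\ Q(w)=1}\int_1^\infty\frac{Q(u)^2}{u-w}\,d\Lambda(u),\qquad 0\le w<1. \tag{27}$$

All these integrals converge by (26). Hence the interpolant of type $(m,l)$ is unique, and *for the same nodes, a smaller density gives an error that is no larger at every point of $[0,1]$.* The point $w=1$ is included by continuity.

We apply this to four functions, with $w=z^2$ and $u=\cosh^2y$. The first density comes from (18), and the others are imaginary parts on the cut.

| Function | Density |
|---|---|
| $f_1=\omega F(\sqrt w)/\sqrt w$ | $\rho_1=\omega R(y)/\cosh y$ |
| $f_2=-\sqrt{1-w}$ | $\rho_2=\sinh y$ |
| $f_3=(1-\sqrt{1-w})/w$ | $\rho_3=\tanh y/\cosh y$ |
| $f_4=\arcsin\sqrt w/\sqrt w$ | $\rho_4=y/\cosh y$ |

By (19), $\rho_1\le\rho_2$ for every $\beta$. Also $\rho_3\le\rho_4$.

For the upper bounds, take the best approximant to $f_2$ of type $(m,l)$, with $l=0$ or $l=m$. Let its reduced type be $(m-d,l-d)$, with $d$ maximal. By Chebyshev's alternation theorem, it interpolates $f_2$ at no fewer than $m+l+1-d$ points of $(0,1)$. These are enough nodes for the reduced type. The comparison principle gives an approximant to $f_1$ with error at most $\delta_{m,l}$. Multiplying by $z/\omega$, we find

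$$\varepsilon_{2m+1}^{\rm pol}(\beta)\le\frac{\delta_{m,0}}{\omega A},\qquad\varepsilon_{2m+1}^{\rm rat}(\beta)\le\frac{\delta_{m,m}}{\omega A}. \tag{28}$$

For the lower bounds, note that $0\le t-x(t)\le T/4-A$ on $[0,T/4]$, because $\dot x<1$. By (16), $F(z)/A$ therefore tends uniformly to $(2/\pi)\arcsin z$ as $\beta\to1$. The best approximant to $\arcsin z$ of degree at most $2m+1$ is unique and hence odd. Write it as $zr(z^2)$, and call its error $e$.

In the polynomial case, $r$ has type $(m,0)$. The error has at least $2m+2$ zeros in $(-1,1)$, of which at least $m+1$ are positive. In the rational case, let $2m+1-d$ be the exact degree. Then $r$ has type $(m',m')$ with $m'=\lfloor(2m+1-d)/2\rfloor$. The error has at least $4m+3-d$ zeros, so at least $\lceil 2m+1-d/2\rceil\ge2m'+1$ are positive.

In both cases, $r$ interpolates $f_4$ at enough nodes. There is thus an $\tilde r$ of the same type with $|f_3-\tilde r|\le|f_4-r|$. It follows that

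$$\big|\sqrt{1-w}-(1-w\tilde r)\big|=w\,|f_3-\tilde r|\le\sqrt w\,|f_4-r|\le e .$$

Hence $e\ge\delta_{m+1,0}$ in the polynomial case and $e\ge\delta_{m+1,m+1}$ in the rational case. Therefore

$$\sup_\beta\varepsilon_{2m+1}^{\rm pol}\ge\frac2\pi\,\delta_{m+1,0},\qquad\sup_\beta\varepsilon_{2m+1}^{\rm rat}\ge\frac2\pi\,\delta_{m+1,m+1}. \tag{29}$$

By (16), we can choose $\beta_0$ so that the factor $1/(\omega A)$ in (28) is arbitrarily close to $2/\pi$ for all $\beta\ge\beta_0$. For $\beta\le\beta_0$, (16) and (21) show that both errors decay geometrically in $n$, uniformly in $\beta$. That range is negligible in comparison with (25). Even degrees follow by monotonicity in $n$. *The optimal worst-case errors are therefore, as $n\to\infty$,*

$$\sup_{0<\beta<1}\varepsilon_n^{\rm pol}(\beta)\sim\frac{2B}{\pi n},\qquad\sup_{0<\beta<1}\varepsilon_n^{\rm rat}(\beta)\sim\frac{16}{\pi}\,e^{-\pi\sqrt n}. \tag{30}$$

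Two further points follow from the same comparison. First, the explicit solution (12) converges uniformly in $\beta$, although its convergents are not the optimal approximants of (30). For $n=2m+1$, the function $\beta M_n$ is the interpolant to $f_1$ of type $(m,m)$ with all nodes at $w=0$. With $\chi=\sqrt{1-w}$, the corresponding interpolant to $f_2$ is $-\chi\coth(n\operatorname{artanh}\chi)$. Its error is $2\chi/(e^{2n\operatorname{artanh}\chi}-1)\le1/n$. Hence $|x-x_n|\le1/(n\omega)$.

For $\gamma_0\ge2$, (16) gives $\omega A\ge1/\sqrt2$. For $\gamma_0\le2$, (9) and (16) give $|x-x_n|\le A/\cosh^2(n/4)\le2A/n$. So, for every odd $n$, every $\beta$ and every $t$,

$$|x(t)-x_n(t)|\le A\min\left\{\frac2n,\ \frac1{\cosh^2(n\omega\sigma)}\right\}. \tag{31}$$

Second, the upper bounds extend to every even potential of section 4, with $\beta=\dot x(0)$. Put $s_0=1/\cosh y$, and use $\dot x\le\beta$ in (5) at $z=s_0$. Since $\nu$ is symmetric,

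$$2\nu\{s>s_0\}\,\frac{\sqrt{1-s_0^2}}{1-s_0^4}\le1 .$$

Hence $\nu\{s>s_0\}\le\tanh y$ and $\omega R(y)\le\pi\sinh y$. An atom of $\mu$ at zero only adds a constant to $f_1$, so $\rho_1\le\pi\rho_2$. The bounds (28) and $|x-x_n|\le1/(n\omega)$ therefore hold for all these potentials with an extra factor $\pi$.

## 6. Conclusion

The relativistic harmonic oscillator has the explicit laboratory-time solution (12), whose coefficients follow algebraically from the energy and the period. The solution is an infinite continued fraction. Every truncation carries the error bound (9), and the rate of that bound is exact. The underlying reason is that the velocity keeps a positive real part in complex time. The same property solves the motion in every potential that is the square of an operator monotone function, and the radial motion of the three-dimensional oscillator.

For the one-dimensional oscillator, Eq. (30) gives the limits of approximate methods with exact constants. A relative accuracy $\epsilon$ at all velocities requires harmonics up to order about $2B/(\pi\epsilon)$. A rational formula needs only a degree of about $\pi^{-2}\log^2(1/\epsilon)$, and no asymptotically smaller degree suffices.
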